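# Quadratic backward stochastic Volterra integral equations with diagonal dependence: well-posedness and related time-inconsistent control

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider scalar backward stochastic Volterra integral equations (BSVIEs) whose generator grows quadratically both in $Z(t,s)$ and in the diagonal value $Z(s,s)$. They describe the equilibria of non-Markovian time-inconsistent control problems, and were known to be well posed only for small data that are differentiable in $t$. We treat bounded data of any size that are Hölder continuous in $t$ of order $\theta>1/2$. Bounded solutions are unique and exist locally. They exist globally under a structure condition that cannot be dropped. The range of $\theta$ is sharp: uniqueness fails at $\theta=1/2$, even for a bounded Lipschitz generator. The associated systems of $N$ backward equations converge at the optimal rate $N^{-(\theta-1/2)}$. As applications, we obtain a unique equilibrium for drift control with unbounded actions, and an equilibrium for Merton's problem with general discounting in an incomplete market with random coefficients.

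**Key words:** Backward stochastic Volterra integral equation; diagonal process; quadratic growth; BMO martingale; time-inconsistency

**AMS subject classifications.** 60H20; 60H10; 93E20

## 1 Introduction

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, with augmented filtration $\{\mathcal F_t\}$. Suppose that an agent chooses the drift $\alpha$ of $W$ and evaluates it at time $t$ by

$$J(t;\alpha)=\mathbb E^\alpha\Big[\psi(t)+\int_t^Tf(t,s,\alpha(s))\,ds\,\Big|\,\mathcal F_t\Big].\tag{1.1}$$

The dependence of $\psi$ and $f$ on $t$, caused for instance by hyperbolic discounting, destroys Bellman's principle. Following Strotz [20], one seeks an equilibrium among the successive selves of the agent. For Markovian models, see Yong [27], Björk, Khapko, and Murgoci [1], and the recent works [17, 19, 25].

The non-Markovian theory is due to Hernández and Possamaï [11]. The action at time $s$ minimizes $a\cdot Z(s,s)+f(s,s,a)$, so the continuation costs solve a backward stochastic Volterra integral equation (BSVIE, for short) of the form

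$$Y(t,r)=\psi(t)+\int_r^Tg\big(t,s,Y(t,s),Z(t,s),Y(s,s),Z(s,s)\big)ds-\int_r^TZ(t,s)\,dW(s),\quad t\le r\le T.\tag{1.2}$$

The simplest cost is $f=\frac12\rho(t,s)|a|^2$ with $\rho(s,s)=1$. It gives the generator $-Z(t,s)\cdot Z(s,s)+\frac12\rho(t,s)|Z(s,s)|^2$, which is quadratic in the diagonal value.

Without $Z(s,s)$, BSVIEs go back to Lin [18] and Yong [26]. Quadratic generators were treated by Wang, Sun, and Yong [22], by Fan, Wang, and Yong [5], and in the mean-field case by Hao, Hu, and Wen [8]. Equations containing $Z(s,s)$ were introduced by Wang and Yong [23]. For data differentiable in $t$, Hamaguchi [7] gave a meaning to the diagonal, and Hernández and Possamaï [10] proved well-posedness for Lipschitz generators. The closest work is that of Hernández [9]. He solved quadratic equations (1.2), possibly vector-valued, by the contraction method of Tevzadze [21], which requires small data.

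As far as we know, the problem for large data has remained open, including uniqueness and short-time existence. Equation (1.2) is an infinite system of backward stochastic differential equations (BSDEs, for short), coupled quadratically through $Z$. A quadratic system of just two BSDEs with bounded data can have no solution (Frei and dos Reis [6]) or several (Wang [24]).

Our approach builds on the method of [8]. One freezes the coupling, regards the BSVIE as a family of scalar BSDEs parameterized by $t$, and gives each member its own Girsanov transform, with BMO bounds uniform in $t$. In [8], the frozen terms are subquadratic and so become small on short intervals. This is false for $Z(s,s)$. On an interval $[a,b]$ we therefore freeze only the difference

$$\eta(s)=Z(s,s)-Z(a,s).$$

The member $t=a$ is then a scalar quadratic BSDE that absorbs the large part of the coupling, while $\eta$ has BMO norm of order $(b-a)^\theta$. For global solvability, we measure $\eta$ under the Girsanov measure of that member, where the estimate does not involve the BMO norm of the solution.

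The idea of perturbing a quadratic system around a state where its components coincide appears in Kardaras, Xing, and Žitković [14]. Our estimate of $\eta$ is a dyadic chaining argument, similar to the stochastic sewing lemma of Lê [16].

The main results are the following.

(i) Bounded solutions are unique and exist locally, with no smallness assumption (Theorem 3.4).

(ii) They are global for Lipschitz generators, and for quadratic generators satisfying a structure condition (Theorems 3.5 and 3.7). Without that condition, global existence can fail (Proposition 3.9).

(iii) Differentiability in $t$ is replaced by Hölder continuity of order $\theta>1/2$, and this range is sharp (Theorem 3.8).

(iv) The finite approximating systems converge at an optimal rate (Theorem 4.1).

(v) Problem (1.1) with uniformly convex quadratic cost has exactly one equilibrium (Theorem 4.3). The consumption-investment problem of Ekeland and Pirvu [4] has an equilibrium in non-Markovian markets with convex constraints (Theorem 4.4).

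Section 2 collects the tools and defines the diagonal. Section 3 treats solvability, and Section 4 the finite systems and the control problems. Three supporting proofs are given in Section 5.

## 2 Preliminaries

### 2.1 Useful spaces

All processes are progressively measurable, and $\mathbb E_\tau$ denotes conditional expectation given $\mathcal F_\tau$. For an interval $[a,b]\subset[0,T]$ and a probability $\mathbb Q\sim\mathbb P$, set

$$[\![S]\!]_{\mathbb Q}=\sup_\tau\Big\|\mathbb E^{\mathbb Q}_\tau\int_\tau^b|S(s)|\,ds\Big\|_\infty,\qquad \|Z\|_{\mathbb Q}=[\![\,|Z|^2]\!]_{\mathbb Q}^{1/2},$$

where $\tau$ ranges over the stopping times in $[a,b]$. For a pair $\Theta=(Y,Z)$ with values in $\mathbb R\times\mathbb R^d$, set $\|\Theta\|_{\mathbb Q}^2=\|Y\|_\infty^2+\|Z\|_{\mathbb Q}^2$. We omit $\mathbb Q$ when it equals $\mathbb P$, and show the interval as a subscript when necessary.

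The Banach spaces defined by $\|Z\|<\infty$ and by $\|\Theta\|<\infty$ are denoted by $\mathcal Z[a,b]$ and $\mathcal B[a,b]$. If the intervals $I_j$ partition $[a,b]$, then

$$[\![\,|Z||Z'|\,]\!]_{\mathbb Q}\le\|Z\|_{\mathbb Q}\|Z'\|_{\mathbb Q},\qquad \|\Theta\|^2_{[a,b],\mathbb Q}\le\sum_j\|\Theta\|^2_{I_j,\mathbb Q}.\tag{2.1}$$

### 2.2 BMO martingales

We use four known facts. For the first three, see Kazamaki [15] and the appendix of Hu and Tang [13]. The fourth is due to Briand and Hu [2].

* **(B1)** For $\beta\in\mathcal Z$, the stochastic exponential of $\int\beta\,dW$ defines a probability $\mathbb P^\beta\sim\mathbb P$, with expectation $\mathbb E^\beta$. Under it, $W-\int\beta\,ds$ is a Brownian motion with the martingale representation property.
* **(B2)** If $\beta,\beta'\in\mathcal Z$ and $\|\beta-\beta'\|_{\mathbb P^\beta}\le R$, then $[\![\cdot]\!]_{\mathbb P^\beta}$ and $[\![\cdot]\!]_{\mathbb P^{\beta'}}$ are equivalent, with constants depending only on $R$.
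* **(B3)** If $\mathbb Q=\mathbb P^\beta$ and $[\![S]\!]_{\mathbb Q}<1$, then $\mathbb E^{\mathbb Q}_\tau\exp\int_\tau^b|S|\,ds\le(1-[\![S]\!]_{\mathbb Q})^{-1}$.
* **(B4)** Let $F$ be continuous in $(y,z)$, with $|F(s,y,z)|\le S(s)+k|y|+\frac\gamma2|z|^2$. Put $\Gamma_r=\exp\{\gamma e^{kT}(|\xi|+\int_r^bS\,ds)\}$. If $\Gamma_a\in L^q$ for some $q>1$, then the BSDE on $[a,b]$ with data $(\xi,F)$ has a solution satisfying $e^{\gamma|Y(r)|}\le\mathbb E_r\Gamma_r$.

The next lemma is a form of the usual a priori estimates. Its proof is in the appendix.

**Lemma 2.1.** Let $dY=-F\,ds+Z\,dW$ on $[a,b]$, with $m=\|Y\|_\infty<\infty$. Suppose that

$$|F-\beta\cdot Z|\le S+k|Y|+\tfrac\gamma2|Z|^2,$$

where $k,\gamma\ge0$, $\beta\in\mathcal Z$, and $[\![S]\!]_{\mathbb Q}<\infty$ for $\mathbb Q=\mathbb P^\beta$. Then

$$\|Z\|_{\mathbb Q}^2\le e^{\gamma m}\big((1+2kT)m^2+2m[\![S]\!]_{\mathbb Q}\big).\tag{2.2}$$

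If also $2\gamma e^{kT}[\![S]\!]_{\mathbb Q}\le1$, then

$$m\le e^{kT}\big(\|Y(b)\|_\infty+2[\![S]\!]_{\mathbb Q}\big).\tag{2.3}$$

In particular, suppose that $|F|\le S+k|Y|+\lambda|Z|$ for a process $\lambda$ with $\|\lambda\|\le R$. We can choose $|\beta|\le\lambda$ so that the lemma applies with $\gamma=0$. Then (B2) gives

$$\|(Y,Z)\|\le C(k,T,R)\big(\|Y(b)\|_\infty+[\![S]\!]\big).\tag{2.4}$$

### 2.3 Diagonal processes

We identify a partition $\pi$, of mesh $|\pi|$, with the map sending $s$ to the left endpoint of its cell. For a family $\Theta(t)=\Theta(t,\cdot)\in\mathcal B[t,b]$, $t\in[a,b]$, put $\Theta^\pi(s)=\Theta(\pi(s),s)$.

If $\Theta^\pi$ converges in $ds\otimes d\mathbb P$-measure as $|\pi|\to0$, we call the limit the *diagonal* and denote it by $\Theta^{\rm id}$. For a family that is pathwise continuous in $t$, it equals $\Theta(s,s)$. We regard ${\rm id}$ as a partition of mesh $0$ for which every point is a node.

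**Lemma 2.2.** Let $\theta>1/2$, and suppose that $\|\Theta(t)-\Theta(t')\|_{[t,b],\mathbb Q}\le L(t-t')^\theta$ for $a\le t'\le t\le b$. Then the diagonal exists. For every partition $\pi$ of $[a,b]$, including ${\rm id}$,

$$\|\Theta^\pi-\Theta(a)\|_{\mathbb Q}\le C_\theta L(b-a)^\theta,\qquad \|\Theta^\pi-\Theta^{\rm id}\|_{\mathbb Q}\le C_\theta L(b-a)^{1/2}|\pi|^{\theta-1/2}.\tag{2.5}$$

*Proof.* Let $\pi_n$ divide $[a,b]$ into $2^n$ equal cells. The process $\Theta^{\pi_{n+1}}-\Theta^{\pi_n}$ vanishes on the left half of each cell, and on the right half it is a difference of two members of the family. By (2.1),

$$\|\Theta^{\pi_{n+1}}-\Theta^{\pi_n}\|_{\mathbb Q}\le 2^{n/2}L\big(2^{-n}(b-a)\big)^\theta.$$

These bounds are summable. Hence $\Theta^{\pi_n}$ has a limit $U$, and $\|U-\Theta(a)\|_{\mathbb Q}\le C_\theta L(b-a)^\theta$.

The same construction on $[c,c']\subset[a,b]$ yields the restriction of $U$. Indeed, take dyadic partitions $\pi$ of $[a,b]$ and $\pi'$ of $[c,c']$, both with mesh in $[r,2r]$. Their common refinement has at most $2T/r$ cells, and $|\pi(s)-\pi'(s)|\le2r$. So

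$$\|\Theta^\pi-\Theta^{\pi'}\|^2_{[c,c'],\mathbb Q}\le 2Tr^{-1}L^2(2r)^{2\theta}\to0\quad\text{as }r\to0.$$

Applying the first estimate on each cell $I_j$ of an arbitrary partition now gives $\|\Theta^\pi-U\|^2_{\mathbb Q}\le C_\theta^2L^2\sum_j|I_j|^{2\theta}$. Both inequalities follow after doubling $C_\theta$. ∎

For a parameter $t$ and an input $U=(V,\zeta)\in\mathcal B$, let $E(t,U)$ denote the scalar BSDE

$$dY(s)=-g\big(t,s,Y(s),Z(s),V(s),\zeta(s)\big)ds+Z(s)\,dW(s).$$

**Definition 2.3.** Let $a$ be a node of $\pi$. A *$\pi$-solution* on $[a,T]$ consists of $U\in\mathcal B[a,T]$ and $\Theta(t)=(Y(t),Z(t))\in\mathcal B[t,T]$, $t\in[a,T]$, such that:

* $\Theta(t)$ solves $E(t,U)$ with terminal value $\psi(t)$;
* $U=\Theta^\pi$;
* the *size* $\max\{\|U\|,\sup_t\|\Theta(t)\|\}$ is finite.

A *solution* of BSVIE (1.2) is an ${\rm id}$-solution.

## 3 Solvability of Global Solutions

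Write $x=(y,z,v,\zeta)\in\mathbb R\times\mathbb R^d\times\mathbb R\times\mathbb R^d$ and $\Lambda=1+|z|+|z'|+|\zeta|+|\zeta'|$.

**Assumption 1.** Each $\psi(t)$ is $\mathcal F_T$-measurable, and each $g(t,\cdot,x)$ is progressively measurable on $[t,T]$. There are $K\ge1$ and $\theta\in(1/2,1]$ such that the following hold for all $\omega$.

(i) $|\psi(t)|\le K$ and $|\psi(t)-\psi(t')|\le K|t-t'|^\theta$.

(ii) For $t\ne t'$ in $[0,s]$, both $G=g(t,s,\cdot)$ and $G=|t-t'|^{-\theta}\big(g(t,s,\cdot)-g(t',s,\cdot)\big)$ satisfy $|G(0)|\le K$ and

$$|G(x)-G(x')|\le K(|y-y'|+|v-v'|)+K\Lambda(|z-z'|+|\zeta-\zeta'|).$$

(iii) The gradient $\nabla g=(g_y,g_z)$ exists and is $K$-Lipschitz in $x$.

No differentiability in $(v,\zeta)$ is required, which allows constraints on the controls. By (ii),

$$|G(x)|\le K|y|+C(1+|v|+|z|^2+|\zeta|^2),\qquad |g_z|\le C(1+|z|+|\zeta|).\tag{3.1}$$

Below, $C$ depends only on $T$ and the constants in the assumptions. The positive constants $C_R$ and $\varepsilon_R$ may also depend on $R$.

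### 3.1 Local solutions and uniqueness

We first describe how $E(t,U)$ depends on its parameter and its input.

**Lemma 3.1.** Let Assumption 1 hold, $t,t'\le c<b\le T$, and $h=|t-t'|$. Let $U,\bar U\in\mathcal B[c,b]$ have norms at most $R$. Let $\varphi(t),\varphi(t')$ be bounded and $\mathcal F_b$-measurable, with $|\varphi(t)-\varphi(t')|\le Rh^\theta$. For $r\in\{t,t'\}$, the equations $E(r,U)$ and $E(r,\bar U)$ with terminal value $\varphi(r)$ each have at most one solution in $\mathcal B[c,b]$. Denote these by $\Theta(r)$ and $\bar\Theta(r)$.

(i) If $\Theta(t)$ exists, $\|\Theta(t)\|\le R$, and $h\le\varepsilon_R$, then $\Theta(t')$ exists and $\|\Theta(t')-\Theta(t)\|\le1$.

(ii) If the solutions involved exist and have norms at most $R$, then

$$\|\Theta(t)-\Theta(t')\|\le C_Rh^\theta,\tag{3.2}$$

$$\|\Theta(t)-\bar\Theta(t)\|\le C_R\big((b-c)\|V-\bar V\|_\infty+\|\zeta-\bar\zeta\|\big),\tag{3.3}$$

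$$\|(\Theta-\bar\Theta)(t)-(\Theta-\bar\Theta)(t')\|\le C_Rh^\theta\|U-\bar U\|.\tag{3.4}$$

**Proposition 3.2.** Let Assumption 1 hold, and let $a<b\le T$ be nodes of $\pi$ with $b-a\le\varepsilon_R$. Every $\pi$-solution on $[b,T]$ of size at most $R$ extends to a $\pi$-solution on $[a,T]$ of size at most $C_R$. The constants do not depend on $\pi$.

The case $b=T$ gives local existence. Both results are proved in the appendix. The next estimate gives uniqueness, and later the convergence rate.

**Proposition 3.3.** Let Assumption 1 hold. Let $(\Theta,U)$ be a $\pi$-solution and $(\bar\Theta,\bar U)$ a solution on $[a_0,T]$, both of size at most $R$. If $|\pi|\le\varepsilon_R$, then

$$\|U-\bar U\|+\sup_t\|\Theta(t)-\bar\Theta(t)\|\le C_R|\pi|^{\theta-1/2}.$$

*Proof.* Set $D=\Theta-\bar\Theta$ and $e(a)=\|U-\bar U\|_{[a,T]}$. Take nodes $a<b$ with $b-a\le\varepsilon\le1$. On $[a,b]$,

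$$U-\bar U-D(a)=\big(D^\pi-D(a)\big)+\big(\bar\Theta^\pi-\bar\Theta^{\rm id}\big).$$

By (3.4) and (3.2), Lemma 2.2 applies to $D$ with $L=C_Re(a)$, and to $\bar\Theta$ with $L=C_R$. Hence

$$\|U-\bar U-D(a)\|_{[a,b]}\le C_R\big(\varepsilon^\theta e(a)+|\pi|^{\theta-1/2}\big).\tag{3.5}$$

Put $\eta=\zeta-Z(a)$. On $[a,b]$, the pair $\Theta(a)$ solves the scalar BSDE with generator

$$(y,z)\mapsto g\big(a,s,y,z,V(s),z+\eta(s)\big).\tag{3.6}$$

The same is true of $\bar\Theta(a)$, with $\bar V$ and $\bar\eta=\bar\zeta-\bar Z(a)$. By (3.3) on $[b,T]$, their values at time $b$ differ by at most $C_Re(b)$. Thus (2.4) and (2.1) yield

$$\|D(a)\|_{[a,b]}\le C_R\big(e(b)+\varepsilon e(a)+\|\eta-\bar\eta\|_{[a,b]}\big).$$

The last norm is bounded by the left side of (3.5). Combining these estimates gives

$$e(a)\le C_R\big(e(b)+\varepsilon^\theta e(a)+|\pi|^{\theta-1/2}\big).$$

Fix $\varepsilon$ with $C_R\varepsilon^\theta\le1/2$. If $|\pi|\le\varepsilon/2$, then $[a_0,T]$ is a union of at most $2T/\varepsilon+1$ such intervals. Backward induction gives $e(a_0)\le C_R|\pi|^{\theta-1/2}$, where the term $e(b)$ is absent for $b=T$. Estimate (3.3) finishes the proof. ∎

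**Theorem 3.4.** Under Assumption 1, BSVIE (1.2) has at most one solution on each interval $[a,T]$. Either it has a solution on $[0,T]$, or there is $a_*\in[0,T)$ such that it has a solution on $[a,T]$ for every $a>a_*$, with size tending to infinity as $a\downarrow a_*$.

*Proof.* Uniqueness is Proposition 3.3 with $\pi={\rm id}$. Let $a_*$ be the infimum of those $a$ for which a solution exists. Proposition 3.2 gives $a_*<T$. The size is monotone in $a$. If it stays below some $R$, the solution extends to $[(a_*-\varepsilon_R/2)^+,T]$, which forces this interval to be $[0,T]$. ∎

### 3.2 Linear growth case

**Theorem 3.5.** If Assumption 1 holds with $\Lambda$ replaced by $1$, then BSVIE (1.2) has a unique solution on $[0,T]$.

*Proof.* Consider a solution on $[a_0,T]$, and set $e(c)=1+\|U\|_{[c,T]}$. Estimate (2.4) now applies with $\lambda=K$. For $t,t'\le c$, it gives

$$\|\Theta(t)\|_{[c,T]}\le Ce(c),\qquad\|\Theta(t)-\Theta(t')\|_{[c,T]}\le C|t-t'|^\theta e(c).$$

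Let $b-a\le\varepsilon\le1$. Since $[\![U]\!]_{[a,b]}\le C\sqrt\varepsilon\,e(a)$, estimates (2.5) and (2.4) imply

$$\|U\|_{[a,b]}\le\|\Theta(a)\|_{[a,b]}+C\varepsilon^\theta e(a)\le Ce(b)+C\sqrt\varepsilon\,e(a).$$

For a fixed small $\varepsilon$ we get $e(a)\le Ce(b)$. The size is therefore bounded independently of $a_0$, and Theorem 3.4 applies. ∎

### 3.3 Quadratic growth case

Set $\ell=g-z\cdot g_z$. In the control problem (1.1), this is the running cost.

**Assumption 2.** There is $\kappa\in\mathbb R$ such that

$$\mathcal L(t,s,x):=K(1+|y|+|v|)+\kappa\,\ell(t,s,x)\ge0$$

and, for $t\le t'\le s$ and $h=t'-t$,

$$|g(t',s,x)-g(t,s,x)|+|g_z(t',s,x)-g_z(t,s,x)|^2\le Kh^\theta+h\,\mathcal L(t,s,x).$$

**Remark 3.6.** With $\kappa=0$, this covers every generator in Assumption 1 that does not depend on $t$, with no sign or convexity condition. An example is $\frac12|z|^2+|\zeta|^2$, which causes non-existence in the system of [6].

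With $\kappa>0$, it covers $-z\cdot\zeta+\frac12\rho(t,s)|\zeta|^2$. With $\kappa<0$, it covers $z\cdot\zeta+\frac12\rho(t,s)|z|^2$. In both examples, $\rho$ is Lipschitz in $t$ and lies between two positive constants.

**Theorem 3.7.** Under Assumptions 1 and 2, BSVIE (1.2) has a unique solution on $[0,T]$. Its size is bounded by a constant depending only on $K,\kappa,\theta,T$.

*Proof.* By Theorem 3.4, it suffices to bound the size of a solution on $[a_0,T]$ independently of $a_0$. Put

$$M(a)=1+\sup_{t\in[a,T]}\|Y(t)\|_\infty,\qquad M=M(a_0),\qquad\varepsilon=c/M.$$

Here $c\in(0,1]$ will be chosen small, depending only on $K,\kappa,\theta,T$. Fix $a_0\le a<b\le T$ with $b-a\le\varepsilon$, and set

$$\mu=\varepsilon^\theta+\varepsilon M(a)\le2c^\theta.$$

Note that $|V|\le M(a)-1$ on $[a,T]$.

**Step 1.** Increments in $t$, each under its own measure.

For $t\in[a,b]$, define $\beta^t(s)=g_z(t,s,\Theta(t,s),U(s))$ on $[t,T]$, and let $\mathbb Q^t=\mathbb P^{\beta^t}$. This is legitimate by (3.1). Under $\mathbb Q^t$, the generator of $Y(t)$ is $\ell$. So for stopping times $\tau\ge t$,

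$$\Big|\mathbb E_\tau^{\mathbb Q^t}\int_\tau^T\ell\big(t,s,\Theta(t,s),U(s)\big)ds\Big|=\big|Y(t,\tau)-\mathbb E_\tau^{\mathbb Q^t}\psi(t)\big|\le2M(a).$$

The nonnegative process $S_h^t(s)=Kh^\theta+h\mathcal L(t,s,\Theta(t,s),U(s))$ therefore satisfies

$$[\![S_h^t]\!]_{[t,T],\mathbb Q^t}\le C\big(h^\theta+hM(a)\big)\le C\mu(h/\varepsilon)^\theta,\qquad h\le\varepsilon.\tag{3.7}$$

Let $t'=t+h\le b$, and let $F$ be the generator of $(\delta Y,\delta Z)=\Theta(t')-\Theta(t)$ on $[t',T]$. Change first $t$, then $z$, then $y$. Assumptions 1 and 2 give

$$|F-\beta^t\cdot\delta Z|\le S_h^t+\sqrt{S_h^t}\,|\delta Z|+\tfrac K2|\delta Z|^2+K|\delta Y|\le2S_h^t+K|\delta Y|+\tfrac{K+1}2|\delta Z|^2.$$

For small $c$, estimate (3.7) allows us to use (2.3) and then (2.2). We obtain

$$\|\Theta(t')-\Theta(t)\|_{[t',T],\mathbb Q^t}\le C\mu(h/\varepsilon)^\theta.\tag{3.8}$$

**Step 2.** The diagonal under $\mathbb Q^a$.

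On $[t,T]$ we have

$$|\beta^t-\beta^a|\le\sqrt{S^a_{t-a}}+K|\Theta(t)-\Theta(a)|.$$

Hence $\|\beta^t-\beta^a\|_{[t,T],\mathbb Q^a}\le C$, by (3.7) and (3.8). By (B2), estimate (3.8) also holds under $\mathbb Q^a$. Lemma 2.2 now shows that $\eta=\zeta-Z(a)$ satisfies

$$\|\eta\|_{[a,b],\mathbb Q^a}\le C\mu.\tag{3.9}$$

**Step 3.** The bound on $Y$.

By (3.1), the generator of $Y(a)$ under $\mathbb Q^a$ satisfies

$$|\ell|\le C\big(M(a)+|\eta|^2\big)+C|Z(a)|^2.\tag{3.10}$$

On $[a,b]$, the first term has $[\![\cdot]\!]_{\mathbb Q^a}$-norm at most $C\mu$. For small $c$, estimate (2.3) with $k=0$ gives $|Y(a,s)|\le\|Y(a,b)\|_\infty+C\mu$ for $s\in[a,b]$.

By (3.8), $Y(a)$ is within $C\mu$ of $Y(t)$ on $[t,T]$ for every $t\in[a,b]$, including $t=b$. Consequently,

$$M(a)\le M(b)+C\varepsilon^\theta+C\varepsilon M(a).$$

Fix $c$ small enough for the preceding estimates and so that $C\varepsilon\le1/2$. Iterate over at most $T/\varepsilon+1$ intervals, starting from $M(T)\le1+K$. This yields

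$$M\le C(1+\varepsilon^{\theta-1})=C\big(1+(M/c)^{1-\theta}\big).$$

The right side is sublinear in $M$, so $M\le C$. In particular, the number of intervals is bounded.

**Step 4.** The BMO bounds under $\mathbb P$.

On each of these intervals, (2.2), (3.9), and (3.10) bound $\|Z(a)\|_{\mathbb Q^a}$ and $\|\zeta\|_{\mathbb Q^a}$. By (3.1), they also bound $\|\beta^a\|_{\mathbb Q^a}$. Applying (B2) with $\beta'=0$ gives $\|\zeta\|_{[a,b]}\le C$, and summing gives $\|\zeta\|_{[a_0,T]}\le C$.

Finally, (3.1) and (2.2) with $\beta=0$ give $\|Z(t)\|\le C$ for every $t$. ∎

### 3.4 Sharpness of the assumptions

In this subsection, $d=1$.

**Theorem 3.8.** Let $\psi=0$ and $T>0$. There is a bounded generator $g(t,s,\zeta)$ that satisfies the inequalities of Assumptions 1 and 2 with $\theta=1/2$, $\Lambda=1$, and $\kappa=0$, and for which BSVIE (1.2) has infinitely many solutions on $[0,T]$.

*Proof.* For an interval $I$, let $\phi_I$ be the symmetric tent function of height $1$ supported on $I$. Let $G_I$ be the increment of $W$ over $I$, divided by $|I|^{1/2}$. Put $c_0=\frac12\mathbb E\tanh'(G_I)>0$.

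**Step 1.** The generator.

For $k\ge0$, let $I_k=[T-T2^{-k},T-T2^{-k-1})$. Choose an integer $N_k$ such that $A_k:=c_0N_k|I_k|\ge2$. Let $\mathcal D_k$ be the set of dyadic subintervals of $I_k$ of generations $0,\dots,N_k-1$. Define

$$B_k(t)=\sum_{I\in\mathcal D_k}|I|^{1/2}\phi_I(t)\tanh G_I,\qquad g(t,s,\zeta)=\min(\zeta^+,1)\sum_{k\ge0}B_k(t)\mathbf 1_{I_{k+1}}(s).$$

The generation with cells of length $l$ contributes a function of $t$ that is bounded by $l^{1/2}$ and has Lipschitz constant at most $2l^{-1/2}$. Summing over the dyadic lengths gives $|B_k|\le C\sqrt T$ and

$$|B_k(t)-B_k(t')|\le\sum_l2\min\big(l^{1/2},\,l^{-1/2}|t-t'|\big)\le C|t-t'|^{1/2},$$

with an absolute constant $C$. Since $B_k(t)$ is known at the right endpoint of $I_k$, the generator is adapted and has the stated properties.

**Step 2.** The solutions.

By the Clark–Ocone formula, the integrand in the martingale representation of $B_k(t)$ is

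$$z_k(t,s)=\sum_{I\in\mathcal D_k}\phi_I(t)\mathbf 1_I(s)\,\mathbb E_s\tanh'(G_I).$$

It is continuous in $t$, takes values in $[0,N_k]$, and depends only on the increments of $W$ within $I_k$. Moreover, $\mathbb E\int_{I_k}z_k(s,s)\,ds=A_k$.

Choose any $m_0\in[0,c_0|I_0|]$. Set $m_{k+1}=m_k/A_k$, and $\zeta(s)=m_{k+1}z_k(s,s)$ for $s\in I_k$. Then

$$\mathbb E\int_{I_k}\zeta\,ds=m_k,\qquad 0\le\zeta\le\frac{m_k}{c_0|I_k|}\le1\quad\text{on }I_k.$$

For $t\in I_k$, the BSDE with this input has the solution

$$Y(t,s)=\mathbb E_s\Big[B_k(t)\int_{I_{k+1}\cap[s,T]}\zeta(r)\,dr\Big].$$

By (2.4), the norms $\|\Theta(t)\|$ are uniformly bounded. For $t\le s$ in $I_k$, independence gives $Y(t,s)=m_{k+1}\mathbb E_sB_k(t)$, so $Z(t,s)=m_{k+1}z_k(t,s)$. Both are continuous in $t$, and the diagonal of $Z$ is $\zeta$. Each value of $m_0$ thus gives a different solution. ∎

The next example adapts the construction of Frei and dos Reis [6]. Its generator comes from risk-sensitive drift control in which earlier selves are more risk averse.

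**Proposition 3.9.** Let $T=2$ and $g=-z\zeta+\frac12\zeta^2+\frac32(1-t)^+z^2$. There is a bounded $\psi$, independent of $t$, such that Assumption 1 holds with $\theta=1$ but BSVIE (1.2) has no solution on $[0,2]$.

*Proof.* For $s\in[1,2]$, set

$$\zeta^\circ(s)=(2-s)^{-1/2}\mathbf 1_{\{s<\sigma\}},\qquad V^\circ(s)=\int_1^s\zeta^\circ dW+\frac12\int_1^s|\zeta^\circ|^2dr,$$

where $\sigma$ is the exit time of $V^\circ$ from $(-\pi,\pi)$. Here $\pi$ denotes the usual constant. A time change shows that $\sigma<2$ almost surely. Take $\psi=V^\circ(\sigma)$.

By (2.2), $\zeta^\circ\in\mathcal Z[1,2]$. The family $\Theta(t)=(V^\circ,\zeta^\circ)$ solves (1.2) on $[1,2]$, and by Theorem 3.4 it is the only solution there.

Suppose that a solution exists on $[0,2]$. At $t=0$ we have $g\ge\frac12z^2+\frac14\zeta^2$. Hence $\exp\{Y(0,s)+\frac14\int_1^s|\zeta^\circ|^2dr\}$ is a positive supermartingale on $[1,2]$, and $\exp\{\frac14\int_1^2|\zeta^\circ|^2dr\}$ is integrable.

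By Itô's formula,

$$\exp\Big\{\frac14\int_1^s|\zeta^\circ|^2dr-\frac12V^\circ(s)\Big\}\cos\frac{V^\circ(s)}2$$

is a local martingale. It is dominated by an integrable variable, so it is a martingale. But it equals $1$ at $s=1$ and $0$ at $s=2$, a contradiction. ∎

## 4 Finite Systems and Equilibrium Controls

### 4.1 Convergence rate

Let $\pi$ have nodes $0=t_0<\dots<t_N=T$. The members $\Theta(t_j)$ of a $\pi$-solution form a finite triangular system. On $[t_j,t_{j+1})$, the $j$-th equation is closed, and the earlier ones take its solution as input. This is an analogue for (1.2) of the multi-person games in [23, 27].

**Theorem 4.1.** Let Assumption 1 hold, and let $(\bar\Theta,\bar U)$ be a solution on $[0,T]$ of size at most $R$. For $|\pi|\le\varepsilon_R$, there is a unique $\pi$-solution $(\Theta,U)$ on $[0,T]$, and

$$\|U-\bar U\|+\sup_t\|\Theta(t)-\bar\Theta(t)\|\le C_R|\pi|^{\theta-1/2}.$$

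*Proof.* Suppose that a $\pi$-solution of size at most $R+1$ exists on $[t_{j+1},T]$. Proposition 3.2 extends it to $[t_j,T]$, with size at most some $R'\ge R$ independent of $j$ and $\pi$. By Proposition 3.3, the extension is within $C_{R'}|\pi|^{\theta-1/2}$ of $(\bar\Theta,\bar U)$.

For small $|\pi|$, its size is therefore again at most $R+1$, and the induction continues. Uniqueness follows from (2.4), applied to one cell and one equation at a time. ∎

**Remark 4.2.** The rate cannot be improved uniformly over the data. Take $d=1$, $g=0$, and the uniform partition with $N$ cells. In the notation of Theorem 3.8, let $\psi(t)=\sum_I|I|^\theta\phi_I(t)\tanh G_I$, summed over these cells. Its Hölder constant is at most $2$. Since $\psi$ vanishes at the nodes, $U=0$. However, $\mathbb E\int_0^T\bar\zeta\,ds=c_0T(T/N)^{\theta-1/2}$.

### 4.2 Drift control with unbounded actions

Let $A\subset\mathbb R^d$ be closed and convex, with $0\in A$. Let $\mathcal A$ be the set of $A$-valued processes in $\mathcal Z[0,T]$, and consider the cost (1.1).

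**Assumption 3.** The free term satisfies Assumption 1(i) for some $\theta\in(1/2,1]$. The cost $f(t,\cdot,a)$ is progressively measurable. Its gradient $f_a$ is $K$-Lipschitz and $K^{-1}$-strongly monotone in $a\in\mathbb R^d$. Moreover, $|f(t,s,0)|+|f_a(t,s,0)|\le K$, and

$$|f(t,s,0)-f(t',s,0)|\le K|t-t'|^\theta,\qquad|f_a(t,s,a)-f_a(t',s,a)|\le K|t-t'|(1+|a|).$$

Write $\alpha\otimes_b\alpha^*$ for the control equal to $\alpha$ before time $b$ and to $\alpha^*$ afterwards. In the spirit of [11], we call $\alpha^*\in\mathcal A$ an *equilibrium* if there is a deterministic function $w$, with $w(0+)=0$, such that

$$J(t;\alpha^*)\le J(t;\alpha\otimes_{t+\varepsilon}\alpha^*)+\varepsilon w(\varepsilon)\quad\text{a.s., for all }\alpha\in\mathcal A,\ 0\le t<t+\varepsilon\le T.\tag{4.1}$$

Let $\hat a(s,\zeta)$ minimize $a\cdot\zeta+f(s,s,a)$ over $A$, and set

$$g(t,s,z,\zeta)=z\cdot\hat a(s,\zeta)+f\big(t,s,\hat a(s,\zeta)\big).\tag{4.2}$$

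**Theorem 4.3.** Under Assumption 3, there is exactly one equilibrium, up to $ds\otimes d\mathbb P$-null sets. It is $\alpha^*(s)=\hat a(s,\zeta(s))$, where $\zeta$ comes from the unique solution of (1.2) with generator (4.2). One can take $w(\varepsilon)=C\varepsilon^{2\theta-1}$.

*Proof.* **Step 1.** Solvability.

By strong convexity, $\hat a$ is Lipschitz in $\zeta$ and $\hat a(\cdot,0)$ is bounded. So Assumption 1 holds, with a larger constant.

Next, $g_z=\hat a$ does not depend on $t$, and $\ell=f(t,s,\hat a)\ge|\hat a|^2/(4K)-C$. Also, $|g(t',\cdot)-g(t,\cdot)|\le Kh^\theta+Ch(1+|\hat a|^2)$ for $h=|t-t'|$. Hence Assumption 2 holds with sufficiently large constants, and Theorem 3.7 applies. By Girsanov's theorem,

$$Y(t,s)=\mathbb E_s^{\alpha^*}\Big[\psi(t)+\int_s^Tf(t,r,\alpha^*(r))\,dr\Big].\tag{4.3}$$

**Step 2.** The equilibrium property.

Fix $t$ and $b=t+\varepsilon$. Let $(\hat Y,\hat Z)$ solve the BSDE on $[t,b]$ with terminal value $Y(t,b)$ and generator

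$$F(s,z)=\min_{a\in A}\{a\cdot z+f(t,s,a)\}.$$

By (B4) and (2.2), there is such a solution with norm at most $C$. For $\alpha\in\mathcal A$, the process $\hat Y+\int_t^\cdot f(t,s,\alpha)\,ds$ is a $\mathbb P^\alpha$-submartingale. Thus $J(t;\alpha\otimes_b\alpha^*)\ge\hat Y(t)$.

For $a\in A$, optimality gives $(\zeta+f_a(s,s,\alpha^*))\cdot(a-\alpha^*)\ge0$. Together with the strong convexity of $f(t,s,\cdot)$, this implies

$$0\le g(t,s,Z(t,s),\zeta)-F(s,Z(t,s))\le\tfrac K2\big|Z(t,s)-\zeta+f_a(t,s,\alpha^*)-f_a(s,s,\alpha^*)\big|^2.$$

By (3.2) and (2.5), the right side has $[\![\cdot]\!]_{[t,b]}$-norm at most $C\varepsilon^{2\theta}$. Estimate (2.4) gives $|Y(t,t)-\hat Y(t)|\le C\varepsilon^{2\theta}$, which proves (4.1).

**Step 3.** Uniqueness.

Let $\alpha^*$ be any equilibrium, and define $Y$ by (4.3). It is bounded by (B2), and it solves the linear BSDE with generator $z\cdot\alpha^*+f(t,s,\alpha^*)$. By (2.4), the family $\Theta(t)$ is bounded and $\theta$-Hölder in $t$. Lemma 2.2 provides its diagonal $(V,\zeta)$.

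Set $\alpha=\hat a(\cdot,\zeta)\in\mathcal A$. Girsanov's theorem gives

$$J(t;\alpha^*)-J(t;\alpha\otimes_b\alpha^*)=\mathbb E_t^\alpha\int_t^b\big[Z(t,s)\cdot(\alpha^*-\alpha)+f(t,s,\alpha^*)-f(t,s,\alpha)\big]ds.$$

Take $\mathbb E^\alpha$ and sum over a uniform partition of mesh $\varepsilon$. By (4.1), the sum is at most $Tw(\varepsilon)$. Letting $\varepsilon\to0$ and using (2.5) and (B2), we obtain

$$\mathbb E^\alpha\int_0^T\big[\zeta\cdot(\alpha^*-\alpha)+f(s,s,\alpha^*)-f(s,s,\alpha)\big]ds\le0.$$

The integrand is at least $|\alpha^*-\alpha|^2/(2K)$, so $\alpha^*=\hat a(\cdot,\zeta)$. Thus $\Theta$ solves (1.2) with generator (4.2), and Theorem 3.4 identifies $\alpha^*$. ∎

### 4.3 Consumption and investment

Let the interest rate $r$ and the market price of risk $\lambda$ be bounded processes. Consider the wealth equation

$$dX=X\big[(r-c+u\cdot\lambda)\,ds+u\cdot dW\big],\qquad X(0)>0.$$

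Let $A(s,\omega)\ni0$ be a closed convex set whose projection map is progressively measurable. A pair $(u,c)$ is *admissible* if $u\in\mathcal Z[0,T]$, $u(s)\in A(s)$, and $\log c$ is bounded. Incomplete markets correspond to proper subspaces $A(s)$.

For $p<1$, $p\ne0$, the reward at time $t$ is

$$\frac1p\,\mathbb E_t\Big[\int_t^T\rho(t,s)\big(c(s)X(s)\big)^pds+\rho(t,T)X(T)^p\Big].$$

We assume that $\rho>0$ is measurable, $\rho(s,s)=1$, and $\log\rho$ is $L$-Lipschitz in $t$. Define

$$H(t,s,y,z,u,c)=\tfrac12|z|^2+pu\cdot(z+\lambda)-\tfrac{p(1-p)}2|u|^2+p(r-c)+\rho(t,s)c^pe^{-y},$$

$$\hat u(s,\zeta)={\rm Proj}_{A(s)}\frac{\zeta+\lambda(s)}{1-p},\qquad\hat c(v)=e^{-v/(1-p)}.$$

The function $H/p$ is maximal at $u=\hat u(s,z)$ and $c=\hat c(y-\log\rho(t,s))$.

**Theorem 4.4.** BSVIE (1.2) with $\psi(t)=\log\rho(t,T)$ and $g=H(t,s,y,z,\hat u(s,\zeta),\hat c(v))$ has a unique solution on $[0,T]$. The strategy $(\hat u(\cdot,\zeta),\hat c(V))$ is admissible, and its reward at time $t$ is $X(t)^pe^{Y(t,t)}/p$. No admissible deviation on $[t,t+\varepsilon]$ raises this reward by more than $C\varepsilon^2X(t)^p$.

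*Proof.* **Step 1.** Solvability.

Let $\chi$ be smooth and nondecreasing, equal to the identity on $[-N,N]$, and constant near $\pm\infty$. In $g$, replace $v$ by $\chi(v)$ and $\rho e^{-y}$ by $e^{-\chi(y-\log\rho)}$. The new generator satisfies Assumptions 1 and 2 with $\theta=1$ and $\kappa=0$. Theorem 3.7 gives a solution, which we now bound independently of $N$.

The generator depends on $(t,y)$ only through $y-\log\rho(t,s)$, and is nonincreasing in this variable. So $Y(t')+L|t-t'|$ is a supersolution of $E(t,U)$, with terminal value at least $\psi(t)$. Linearization and (B1) give

$$|Y(t,s)-Y(t',s)|\le L|t-t'|.\tag{4.4}$$

Consequently, each jump of $Y^\pi$ is at most $L$ times the length of the preceding cell. Let $|\pi|\to0$ in the equation for $Y^\pi$, using (2.5). We obtain

$$dV=-g(s,s,U,U)\,ds+\zeta\,dW+dB,\qquad V(T)=0,$$

where $B$ is adapted and $L$-Lipschitz.

Here $g(s,s,U,U)$ differs from $(1-p)\hat c(\chi(V))\ge0$ by at most $C(1+|\zeta|^2)$, with $C$ independent of $N$. A Girsanov transform removes the quadratic part and gives first $V\ge-C_1$. For $N\ge C_1$, it follows that $\hat c(\chi(V))\le\hat c(-C_1)$, and hence $V\le C_2$.

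By (4.4), the truncation is inactive for large $N$. Any two solutions of the original equation solve a common truncated equation, so they coincide.

**Step 2.** Verification.

We use the martingale method of [3, 12]. Fix $t$ and an admissible pair $(u,c)$. Let $(\mathcal Y,\mathcal Z)\in\mathcal B[s,b]$ have generator process $F$. Put

$$\Delta=H(t,\cdot,\mathcal Y,\mathcal Z,u,c)-F,\qquad k=\rho(t,\cdot)c^pe^{-\mathcal Y}.$$

Itô's formula and (B1) give

$$\mathbb E_s\Big[\int_s^b\rho(t,q)(cX)^pdq+X(b)^pe^{\mathcal Y(b)}\Big]=X(s)^pe^{\mathcal Y(s)}\,\mathbb E_s^{pu+\mathcal Z}\Big[\int_s^bk\,e^{\int_s^q(\Delta-k)}dq+e^{\int_s^b(\Delta-k)}\Big].\tag{4.5}$$

The last bracket equals $1$ when $\Delta=0$. Taking $(\mathcal Y,\mathcal Z)=\Theta(t)$ and $b=T$ shows that self $t$ assigns the continuation reward $X(s)^pe^{Y(t,s)}/p$ to the proposed strategy.

Now take $b=t+\varepsilon$. Let $(\hat Y,\hat Z)$ solve the BSDE on $[t,b]$ with terminal value $Y(t,b)$ and generator $\hat F=p\max_{u,c}(H/p)$. Truncation, (B4), the bounds used in Step 1, and (2.2) give a solution with norm at most $C$. For this solution, $p\Delta\le0$. By (4.5), every deviation therefore earns at most $X(t)^pe^{\hat Y(t)}/p$.

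Strong concavity in $u$, as in Theorem 4.3, and Taylor's formula in $c$, together with (4.4), give

$$|\hat F(s,\Theta(t,s))-g(t,s,\Theta(t,s),U(s))|\le C\big(|Z(t,s)-\zeta(s)|^2+\varepsilon^2\big).$$

By (2.5) and (2.4), $|\hat Y(t)-Y(t,t)|\le C\varepsilon^2$, which proves the claim. ∎

## 5 Appendix

### 5.1 Proof of Lemma 2.1

We may assume $\gamma>0$, since the case $\gamma=0$ follows by a limit. The function $\Xi(y)=\gamma^{-2}(e^{\gamma|y|}-1-\gamma|y|)$ satisfies $\Xi''-\gamma|\Xi'|=1$. Itô's formula under $\mathbb Q$ and localization give

$$\tfrac12\,\mathbb E^{\mathbb Q}_\tau\int_\tau^b|Z|^2ds\le\Xi(m)+\Xi'(m)\big([\![S]\!]_{\mathbb Q}+kTm\big).$$

Since $\Xi(m)\le\frac12m^2e^{\gamma m}$ and $\Xi'(m)\le me^{\gamma m}$, this proves (2.2).

For fixed $r$, the Itô–Tanaka formula shows that

$$\exp\Big\{\gamma e^{k(s-r)}|Y(s)|+\gamma\int_r^se^{k(q-r)}|S(q)|\,dq\Big\},\qquad s\in[r,b],$$

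is a local $\mathbb Q$-submartingale. By (B3), it is dominated by an integrable variable. Take conditional expectations, and use (B3) with the inequality $(1-x)^{-1}\le e^{2x}$ for $x\in[0,\frac12]$. This gives (2.3). ∎

### 5.2 Proof of Lemma 3.1

Uniqueness follows from (2.4).

(i) Let $\mathsf A=\nabla g(t',s,\Theta(t),U)$. For $q\in\mathbb R\times\mathbb R^d$, put

$$\mathsf N(q)=g(t',s,\Theta(t)+q,U)-g(t',s,\Theta(t),U)-\mathsf A\cdot q.$$

Then $\mathsf N(0)=0$ and $|\mathsf N(q)-\mathsf N(q')|\le K(|q|+|q'|)|q-q'|$.

Given $q\in\mathcal B[c,b]$, let $\tilde q$ solve the linear BSDE with terminal value $\varphi(t')-\varphi(t)$ and generator

$$\mathsf A\cdot\tilde q+g(t',s,\Theta(t),U)-g(t,s,\Theta(t),U)+\mathsf N(q).$$

The $y$-component of $\mathsf A$ is bounded, and its $z$-component has norm at most $C_R$. So $\tilde q$ exists by (B1) and (B2). Estimates (2.4), (2.1), and (3.1) give

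$$\|\tilde q\|\le C_R(h^\theta+\|q\|^2),\qquad\|\tilde q-\tilde q'\|\le C_R(\|q\|+\|q'\|)\|q-q'\|.$$

As in [21], for small $h$ the map $q\mapsto\tilde q$ is a contraction of the ball of radius $\min\{1,1/(4C_R)\}$. If $q$ is its fixed point, then $\Theta(t')=\Theta(t)+q$.

(ii) Let $\Lambda$ now denote one plus the sum of the absolute values of all the $z$- and $\zeta$-components involved. Then $\|\Lambda\|\le C_R$.

Estimate (3.2) is (2.4) with $S=C_Rh^\theta\Lambda^2$. Estimate (3.3) is (2.4) with $S=K|V-\bar V|+C\Lambda|\zeta-\bar\zeta|$.

For (3.4), put $G=g(t,s,\cdot)-g(t',s,\cdot)$ and $D=\Theta-\bar\Theta$. Set

$$\mathsf A=\int_0^1\nabla g\big(t',s,r\Theta(t)+(1-r)\Theta(t'),U\big)dr,$$

and define $\bar{\mathsf A}$ in the same way from $\bar\Theta$ and $\bar U$. The generator of $D(t)-D(t')$ is

$$\mathsf A\cdot\big(D(t)-D(t')\big)+\big[G(\Theta(t),U)-G(\bar\Theta(t),\bar U)\big]+(\mathsf A-\bar{\mathsf A})\cdot\big(\bar\Theta(t)-\bar\Theta(t')\big).$$

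The last two terms are bounded by

$$C\big(|D(t)|+|D(t')|+|U-\bar U|\big)\big(h^\theta\Lambda+|\bar\Theta(t)-\bar\Theta(t')|\big).$$

By (2.1), (3.2), and (3.3), this has $[\![\cdot]\!]$-norm at most $C_Rh^\theta\|U-\bar U\|$. The terminal value is zero, so (2.4) gives (3.4). ∎

### 5.3 Proof of Proposition 3.2

Write $\varepsilon=b-a$. It is taken small, depending on $R$, in each step.

**Step 1.** The equations on $[b,T]$.

This is the Fredholm step of [8, 22, 26]. The input $U$ is already known on $[b,T]$. Starting from the member $\Theta(b)$, Lemma 3.1(i) solves $E(t,U)$ on $[b,T]$ for every $t\in[a,b]$.

By (3.2), the variables $\varphi(t)=Y(t,b)$ are bounded and $\theta$-Hölder in $L^\infty$, with a constant $R_1$ depending on $R$. If $b=T$, take $\varphi=\psi$. It remains to solve the problem on $[a,b]$ with free term $\varphi$.

**Step 2.** The map on $[a,b]$.

For a given pair $(V,\eta)$, the generator (3.6) is bounded in absolute value by

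$$S+K|y|+C_0|z|^2,\qquad S=C_0(1+|V|+|\eta|^2),$$

where $C_0\ge1$ depends only on $K$. Put $\delta=(4C_0e^{KT})^{-1}$ and $R_2=e^{KT}(R_1+1)+1$, and let

$$\mathcal K=\big\{(V,\eta)\in\mathcal B[a,b]:\ \|V\|_\infty\le R_2,\ C_0\|\eta\|^2\le\delta/2\big\}.$$

If $C_0\varepsilon(1+R_2)\le\delta/2$, then $[\![S]\!]\le\delta$ on $\mathcal K$. By (B3), (B4), and Lemma 2.1, the BSDE with generator (3.6) and terminal value $\varphi(a)$ has a solution $\Theta(a)$ with

$$\|Y(a)\|_\infty\le R_2-1,\qquad\|Z(a)\|\le C_R.$$

It is unique by (2.4).

Set $U=(V,Z(a)+\eta)$, so that $\Theta(a)$ solves $E(a,U)$. For $t\in[a,b]$, Lemma 3.1(i) gives a solution $\Theta(t)$ of $E(t,U)$ on $[t,b]$ with terminal value $\varphi(t)$, within distance $1$ of $\Theta(a)$. By (3.2) and Lemma 2.2, we may define

$$\Phi(V,\eta)=\big(Y^\pi,\,Z^\pi-Z(a)\big).$$

Its first component is bounded by $R_2$, and its second has norm at most $C_R\varepsilon^\theta$. Thus $\Phi$ maps $\mathcal K$ into itself for small $\varepsilon$.

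**Step 3.** Contraction.

Take two points of $\mathcal K$ with difference $(\delta V,\delta\eta)$. Let $(\delta V',\delta\eta')$ be the difference of their images.

Apply (2.4) to the equation with generator (3.6), and then (3.3) to the other members. The differences of $\zeta$ and of every $\Theta(t)$ have norm at most $C_R(\varepsilon\|\delta V\|_\infty+\|\delta\eta\|)$. Combining this with (3.4) and (2.5), we find a constant $C_1\ge1$, depending on $R$, such that

$$\|\delta V'\|_\infty\le C_1\big(\varepsilon\|\delta V\|_\infty+\|\delta\eta\|\big),\qquad\|\delta\eta'\|\le C_1\varepsilon^\theta\big(\|\delta V\|_\infty+\|\delta\eta\|\big).$$

For small $\varepsilon$, the map $\Phi$ is therefore a contraction in the norm $\|V\|_\infty+4C_1\|\eta\|$. At its fixed point, $U=\Theta^\pi$. Joining this family to the one from Step 1 gives the required extension, of size at most $C_R$. ∎

## 6 Conclusions

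Scalar BSVIEs with quadratic dependence on $Z(s,s)$ are locally well posed for bounded data of any size, provided the dependence on $t$ is Hölder continuous of order greater than $1/2$. This exponent is the threshold for uniqueness. Under Assumption 2 the solutions are global, which gives equilibria for non-Markovian control problems with unbounded actions.

Assumption 2 cannot be dropped, but we do not claim that it is necessary. Vector-valued equations and unbounded free terms are not treated here.
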